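\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\pc}{^{\wedge}_p}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{One Target Suffices for the Sullivan Property}
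\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any CW complex. We show that if $\map_*(X,K\pc)\sim *$ for a
single simply-connected finite-dimensional complex $K$ with
$\wt H_*(K;\FF_p)\neq 0$, then the same is true for every connected
finite-dimensional complex. As an application we determine all sets of
the form $\{n \mid \map_*(X,S^n)\sim *\}$, answering questions of Strom.
\end{abstract}

\maketitle

\section*{Introduction}

Miller's solution of the Sullivan conjecture \cite{Miller} says that
$\map_*(B\ZZ/p,K)$ is weakly contractible whenever $K$ is
finite-dimensional. Strom showed that a statement of this kind need only
be checked on spheres. The topological part of the main theorem of
\cite{Strom11} concerns a complex $X$ of finite type with
$\wt H^*(X;\ZZ[\frac1p])=0$. It says that if $\map_*(X,S^{2m+1})\sim *$
for all large $m$, then $\map_*(X,K)\sim *$ for all simply-connected $K$
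with $\cl_\W(K)<\infty$. Here $\cl_\W$ is cone length with respect to
wedges of spheres. The later version \cite{Strom12} drops the torsion
hypothesis and allows the spheres $S^{km+1}$, $m\gg0$, for any fixed $k$.
The case of finite targets goes back to \cite{Strom03}. All of these
results require infinitely many spheres, and those about infinite
targets require $X$ to be of finite type.

We show here that one sphere is enough, that any other nontrivial
finite-dimensional target serves equally well, and that nothing has to
be assumed about $X$. Write $M=S^2\cup_p e^3$, and let $K\pc$ denote the
Bousfield--Kan completion.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $X$ be any pointed CW complex. The following
are equivalent.
\begin{enumerate}
\item $\map_*(X,K\pc)\sim *$ for \emph{some} simply-connected
finite-dimensional complex $K$ with $\wt H_*(K;\FF_p)\ne0$.
\item For some such $K$, we have $[\s^tM\wedge X,K]=0$ for all
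sufficiently large~$t$.
\item $\colim_n \wt H_{n-i}(\map_*(X,S^n);\FF_p)=0$ for every $i\in\ZZ$.
\item $\map_*(M\wedge X,K)\sim *$ for every simply-connected finite
complex $K$.
\item $\map_*(X,K\pc)\sim *$ for \emph{every} connected complex $K$ with
$\cl_\W(K)<\infty$, and so for every connected finite-dimensional
complex.
\end{enumerate}
\end{thm}

The colimit in (3) is formed along the suspension maps
$\s\map_*(X,S^n)\to\map_*(X,S^{n+1})$. Since (5) plainly implies (1), we
have only to prove that each of the first four conditions implies its
successor.

Next comes the form without completions. A group $G$ is
\term{superperfect} if $H_1(G;\ZZ)=H_2(G;\ZZ)=0$.

\begin{thm}\label{thm:integral}
Let $X$ be a connected CW complex with $\wt H_*(X;\QQ)=0$. Suppose that
for each prime $p$ with $\wt H_*(X;\FF_p)\neq0$ there is a connected
finite-dimensional complex $K$ such that $\map_*(X,K)\sim *$ and the
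universal cover $\wt K$ has $\wt H_*(\wt K;\FF_p)\ne0$.
\begin{enumerate}[\rm(a)]
\item $\map_*(X,L)\sim*$ for every simply-connected $L$ with
$\cl_\W(L)<\infty$.
\item If $\pi_1(X)$ has no nontrivial superperfect quotient, this holds
for every connected $L$ with $\cl_\W(L)<\infty$.
\end{enumerate}
\end{thm}

For instance, $K=S^3$ may be used at all primes at once. In particular,
the $\Ext$ condition of \cite[Thm.~1(2)]{Strom11}, which yields one odd
sphere at a time, is needed only for a single $m\geq1$. The condition on
$\wt K$ is best possible: if it fails, then $\map_*(M,K)\sim*$, although
$\map_*(M,M)\not\sim*$. The hypothesis in (b) is weaker than that of
\cite{Strom11,Strom12}, which excludes all perfect quotients. It admits
$\pi_1(X)=A_5$, for example, and among finite groups it cannot be
weakened (Section~\ref{sec:pi1}).

The proof also applies to maps. Call a space $Y$ \term{$f$-local}, for a
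pointed map $f$, if $\map_*(f,Y)$ is a weak equivalence.

\begin{cor}\label{cor:maps}
Let $f$ be any map of pointed CW complexes. If $K\pc$ is $f$-local for
one $K$ as in Theorem~\ref{thm:main}(1), then $L\pc$ is $f$-local for
every connected $L$ with $\cl_\W(L)<\infty$.
\end{cor}

The \term{sphere code} of $X$ is
$\sigma(X)=\{n\geq1\mid\map_*(X,S^n)\sim*\}$. In \cite[\S4.2]{Strom12},
Strom asks whether a sphere code other than $\NN$ can be infinite or
contain an infinite arithmetic progression, whether the sphere codes can
be classified, and how the associated closure operation on subsets of
$\NN$ can be described. The next result answers all of these.

\begin{cor}\label{cor:codes}
The sphere codes of CW complexes are exactly the empty set and the sets
\[
\sigma_r=\{n\text{ odd}\mid n\le r\}\cup\{n\text{ even}\mid 2n-1\le r\},
\qquad 1\le r\le\infty .
\]
In particular they form a chain, and the only infinite one is $\NN$.
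\end{cor}

The groups in Theorem~\ref{thm:main}(3) form a cohomology theory which
agrees with mod $p$ cohomology on finite-dimensional complexes. Ordinary
cohomology cannot take its place.

\begin{prop}\label{prop:example}
There are simply-connected complexes $X$ and $X'$ of finite type, with
$p$-torsion reduced homology, such that $H^*(X;\FF_p)\cong H^*(X';\FF_p)$
as unstable algebras, and $X$ satisfies the conditions of
Theorem~\ref{thm:main} while $X'$ does not.
\end{prop}

Thus the $\Ext$ condition of \cite{Strom11} is sufficient but not
necessary.

The main step is (2)$\Rightarrow$(3). It relies on Miller's theorem,
through results of McGibbon and Neisendorfer \cite{McG,MN}, and on the
work of Hopkins and Smith \cite{HS}. So, unlike \cite{Strom11}, this
paper offers no new proof of the Sullivan conjecture itself. We also do
not decide whether the space $K$ in (1) could be an infinite-dimensional
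complex of finite cone length.

\medskip
\paragraph{\bf Related work}
The stable analogue of Corollary~\ref{cor:maps}, for homological
localizations and finite spectra, is due to Hovey \cite{Hovey}; see also
\cite[\S7]{HP}. Our step (3)$\Rightarrow$(4) uses Mandell's theorem
\cite{Mandell}. Burklund and Subramanian \cite{BS} use cochain algebras
in a similar spirit to deduce the Sullivan conjecture from the Segal
conjecture. Proposition~\ref{prop:lift} is a substitute, for targets not
of finite type, for the convergence theorems of Shipley \cite{Shipley}
and Podkorytov \cite{Pod} on the homology of mapping spaces.
Proposition~\ref{prop:serre} is close to the Whitehead theorem of
\cite{BHM}, and its use of periodicity follows Bousfield \cite{Bo94}.
The step (4)$\Rightarrow$(5) and the covering space argument follow
Strom's outline.

\section{Preliminaries}

Spaces are pointed, and are replaced by CW complexes when necessary.
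Categories are $\infty$-categories, and limits of spaces, spectra and
chain complexes are homotopy limits. Homology, chains and cochains have
coefficients in $\FF_p$ unless others are shown. We write $\Sph$ for the
sphere spectrum, $H$ for $H\FF_p$, and $F(-,-)$ for function spectra. A
spectrum is \term{bounded} if only finitely many of its homotopy groups
are nonzero. The $m$-connected cover and the $m$th Postnikov section of
$K$ are $K\langle m\rangle$ and $P_mK$.

\subsection{Completion}

\begin{lem}\label{lem:completion}
Let $K$ be simply-connected.
\begin{enumerate}[\rm(a)]
\item If $\wt H_*(Y;\ZZ[\frac1p])=0$, then
$\map_*(Y,K)\to\map_*(Y,K\pc)$ is a weak equivalence.
\item If $\wt H_*(Y)=0$, then $\map_*(Y,K\pc)\sim*$.
\item If $[\s^tM\wedge X,K]=0$ for all $t\ge t_0$, then
$\pi_i\map_*(X,K\pc)=0$ for all $i\ge t_0+3$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are standard \cite{BK}: the fiber of $K\to K\pc$ is a
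simple space with uniquely $p$-divisible homotopy groups, and $K\pc$ is
local with respect to mod $p$ homology. For (c), put
$T=\map_*(X,K\pc)$. By (a), $[\s^tM,T]=0$ for $t\geq t_0$, so $\pi_iT$
is $p$-divisible for $i\ge t_0+3$. Each element of $\pi_iT$ therefore
extends over the Moore space $M(\ZZ[\frac1p],i)$, and the extension is
null by (b).
\end{proof}

\subsection{Cone Length and Desuspension}

We have $\cl_\W(K)\le n$ if $K\simeq K_n$, where $K_0=*$ and $K_{i+1}$
is the mapping cone of a map from a wedge of spheres to $K_i$. The
spheres are unrestricted in number and dimension. Connected complexes of
finite cone length are closed under suspension and, by the product
filtration, under smash product. We need the following result, which
makes no assumption on $Y$.

\begin{thm}[Strom {\cite[\S2.3]{Strom12}; see also \cite[Thm.~8]{Strom03}}]
\label{thm:strom}
If $\map_*(Y,W)\sim*$ for every simply-connected wedge of spheres $W$,
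then $\map_*(Y,K)\sim*$ for every $K$ of finite cone length with respect
to such wedges.
\end{thm}

This applies to $K=\s^2L$ whenever $\cl_\W(L)<\infty$. To remove
suspensions and loops we use the resolution of Barratt and Hopkins
\cite{Hopkins,Bo87}.

\begin{lem}\label{lem:desusp}
Let $\mathcal L$ be a class of connected spaces closed under suspension
and smash product, let $f$ be a pointed map, and let $c\geq0$. If
$\om^c\bigl((\s^cL)\pc\bigr)$ is $f$-local for all $L\in\mathcal L$,
then $L\pc$ is $f$-local for all $L\in\mathcal L$.
\end{lem}

\begin{proof}
We show that the hypothesis for $c\geq1$ implies the hypothesis for
$c-1$. Let $N=\s^{c-1}L$, and let $N\to J^{\bullet+1}N$ be the
cosimplicial resolution given by the monad $J=\om\s$. It splits after
one suspension. The Bousfield--Kan monad $R$ for $\FF_p$ satisfies
$R\simeq\om R\s$, so the resolution also splits after applying
$R^{k+1}$, for any $k\geq0$. Thus
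$R^{k+1}N\simeq\Tot R^{k+1}J^{\bullet+1}N$, and totalizing over $k$
gives
\[
N\pc\simeq\Tot\,(J^{\bullet+1}N)\pc .
\]
By the James splitting and the Hilton--Milnor theorem, each $J^{s+1}N$
is a product of spaces $\om\s N^{\wedge j}$, with finitely many factors
for each $j\geq1$. Completion commutes with this product, because the
connectivity of the factors tends to infinity. It also commutes with
looping a simply-connected space. Now $\s N^{\wedge j}\simeq\s^cL_j$
with $L_j\in\mathcal L$. Hence $\om^{c-1}(N\pc)$ is a totalization of
products of the $f$-local spaces $\om^c\bigl((\s^cL_j)\pc\bigr)$, and so
is $f$-local.
\end{proof}

\subsection{The Cohomology Theory $h^*$}

For a pointed CW complex $Y$, let $D(Y)$ be the orthogonal spectrum with
$n$th space $\map_*(Y,S^n)$. We do not replace the sphere spectrum by an
$\om$-spectrum, so $D(Y)$ need not be the Spanier--Whitehead dual of
$Y$. The functor $D$ preserves homotopy equivalences and carries cofiber
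sequences to levelwise fiber sequences. Put
\[
\wt h^i(Y)=\pi_{-i}(H\wedge D(Y))=\colim_n\wt H_{n-i}(\map_*(Y,S^n)).
\]
Condition (3) of Theorem~\ref{thm:main} says that $\wt h^*(X)=0$.

The pointwise smash product of maps makes $D(Y_+)$ a commutative
orthogonal ring spectrum. So
\[
\mathcal A(Y)=H\wedge D(Y_+)
\]
is a contravariant functor from spaces to $E_\infty$-algebras over $H$,
with $\mathcal A(*)=H$. Restriction to the base point
$\mathcal A(Y)\to H$ is split, with fiber $H\wedge D(Y)$. Restriction to
all points gives a natural map of $E_\infty$-algebras
\[
\kappa:\mathcal A(Y)\longrightarrow{\textstyle\lim_Y} H=C^*(Y).
\]

\begin{lem}\label{lem:h}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $Y$ is finite-dimensional, then $\kappa$ is an equivalence.
\item If $A$ is a finite complex with $\wt H_*(A)\ne0$, then
$\wt h^*(A\wedge Y)=0$ if and only if $\wt h^*(Y)=0$.
\item Suppose that for infinitely many $n$ there is a map
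$\alpha:S^n\to Z$ such that $\map_*(Y,Z)\sim*$ and
$\alpha^*:\wt h^n(Z)\to\wt h^n(S^n)=\FF_p$ is onto. Then
$\wt h^*(Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By induction over the skeleta, we may take $Y=\bigvee_I S^d$. The
Freudenthal theorem gives $D(Y)\simeq\s^{-d}\prod_I\Sph$. Moreover
$H\wedge\prod_I\Sph\simeq\prod_IH$, because $H$ has finite skeleta and
the spectra involved are connective.

(b) Since $A$ is finite, $D(A\wedge Y)\simeq F(A,D(Y))$. Hence
\begin{equation}\label{eq:kunneth}
H\wedge D(A\wedge Y)\simeq F(A,H\wedge D(Y)),
\end{equation}
which is a sum of shifts of $H\wedge D(Y)$ indexed by a basis of
$\wt H_*(A)$.

(c) Any $x\in\wt h^*(Y)=H_*(D(Y))$ comes from the homology of a finite
complex $A$ under some map $g:A\to\map_*(Y,S^n)$. Increasing $n$, we may
assume that it is one of the given integers. Let
$g':A\wedge Y\to S^n$ be adjoint to $g$, and let $\iota$ be the
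generator of $\wt h^n(S^n)$ given by the identity map. Under
\eqref{eq:kunneth}, the class $(g')^*\iota$ is the composite
\[
\s^{-n}\s^\infty A\xrightarrow{\ g\ }D(Y)\longrightarrow H\wedge D(Y).
\]
But $\alpha g'\simeq*$ and $\iota$ is in the image of $\alpha^*$, so
$(g')^*\iota=0$. Thus $\s^{-n}\s^\infty A\to D(Y)$ is zero on homology,
and $x=0$.
\end{proof}

\subsection{Chains as Pro-Objects}

We shall study the cohomology of $\map_*(B,K)$ when the dimension of $B$
far exceeds the connectivity of $K$. The following formalism lets us do
this without assuming that $K$ has finite type.

Let $\mathcal D$ be the category of chain complexes over $\FF_p$ with
homology in only finitely many degrees, regarded as small in a larger
universe. Let $\cP=\mathrm{Pro}(\mathcal D)$. This is a stable category
with all limits, and its tensor product preserves limits in each
variable. The functor $c\mapsto c^\vee=\hom_\cP(c,\FF_p)$, with values
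in unbounded complexes, carries limits to colimits.

A bounded-below complex $C$ defines an object
$\widehat C=\{\tau_{\le m}C\}_m$ of $\cP$, which corepresents the
restriction of $\hom(C,-)$ to $\mathcal D$. The functor
$C\mapsto\widehat C$ is exact. It is symmetric monoidal, since each
truncation of $C\otimes C'$ depends only on truncations of $C$ and $C'$.
If $C\to\{C_s\}$ is a map to a tower and the connectivity of $C\to C_s$
tends to infinity, then $\widehat C\simeq\lim_s\widehat C_s$.

Let $\cC$ be the category of coaugmented cocommutative coalgebras in
$\cP$. It has all limits and a zero object $*=\FF_p$. Finite products in
$\cC$ are tensor products, and totalizations are computed in $\cP$
(dualize \cite[\S\S3.2.3--3.2.4]{HA}). By the K\"unneth theorem,
\[
\bC(Y)=\widehat{C_*(Y)}
\]
is a functor from pointed spaces to $\cC$ that preserves finite
products. We have $\bC(Y)^\vee=C^*(Y)$.

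For a finite pointed complex $B$ and $c\in\cC$, write $c^B$ for the
cotensor, and put $\om c=c^{S^1}$. There is a natural map
$\bC(\map_*(B,K))\to\bC(K)^B$. Model $B$ by a finite pointed simplicial
set $B_\bullet$, and write $K^{B_s}$ for the finite power
$\map_*(B_s,K)$ of $K$. Then
\begin{equation}\label{eq:cotensor}
\bC(K)^B\simeq\Tot\bC(K^{B_\bullet}).
\end{equation}

\begin{lem}\label{lem:EM}
The functor $\bC$ preserves pullbacks $Y_1\times_{Y_0}Y_2$ in which
$Y_0$ is simply-connected.
\end{lem}

\begin{proof}
The pullback in $\cC$ is $\Tot\bC(Y_1\times Y_0^\bullet\times Y_2)$. By
the Eilenberg--Moore theorem \cite{EM,Dwyer}, the tower
$\Tot_sC_*(Y_1\times Y_0^\bullet\times Y_2)$ has limit
$C_*(Y_1\times_{Y_0}Y_2)$. Its $s$th layer is
$\s^{-s}C_*(Y_1)\otimes\wt C_*(Y_0)^{\otimes s}\otimes C_*(Y_2)$, which
has no homology below degree $s$. So the connectivity of the map from
the limit to the $s$th stage tends to infinity.
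\end{proof}

\begin{lem}\label{lem:loops}
For every abelian group $A$ and every $j\ge1$, we have
$\om^{j+2}\bC(K(A,j))\simeq*$.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:free}
\om^2\bC(K(A,1))\simeq*\qquad\text{if $A$ is free abelian.}
\end{equation}

Suppose $A=\ZZ$. On pro-objects of complexes with finite total homology,
$(-)^\vee$ is a symmetric monoidal anti-equivalence onto the category of
all complexes. So we must show that the bar construction
$R\mapsto\FF_p\otimes_R\FF_p$, applied twice to the augmented
$E_\infty$-algebra $C^*(S^1)$, gives $\FF_p$. The bar construction
preserves filtered colimits, and $C^*(S^1)\simeq\colim_kC^*(B\ZZ/p^k)$.
A finite $p$-group $G$ acts nilpotently on $\FF_p[G]$, so
$\FF_p\otimes_{C^*(BG)}\FF_p\simeq C^*(G)$ by \cite{Dwyer}. This is a
finite product of copies of $\FF_p$, and its bar construction is
$\FF_p$. Thus \eqref{eq:free} holds for $\ZZ$ and, taking products, for
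$\ZZ^d$.

For a general free abelian group $A$, the reduced part of
$\om^2\bC(K(A,1))$ is the tower
\[
T_s(A)=\tau_{\le s}\Tot_s\wt C_*\bigl(K(A,1)^{S^2_\bullet}\bigr).
\]
The functor $A\mapsto H_*(T_s(A))$ commutes with filtered colimits. It
has a finite filtration whose quotients are subquotients of functors
$H_i(K(A^r,1))=\Lambda^i(A^r\otimes\FF_p)$ with $i\le2s$. So it is
polynomial of degree at most $2s$; that is, its cross effects of order
greater than $2s$ vanish.

Fix $s$. By the finitely generated case there is an $s'\geq s$ such that
the image $\Theta(A)$ of $H_*(T_{s'}(A))\to H_*(T_s(A))$ is zero for
$A=\ZZ^{2s}$. The subfunctor $\Theta$ also has degree at most $2s$. Its
cross effects of order at most $2s$, evaluated at $(\ZZ,\dots,\ZZ)$, are
summands of $\Theta(\ZZ^{2s})=0$. Hence $\Theta(\ZZ^d)=0$ for all $d$,
and so $\Theta(A)=0$ for all free $A$. Over a field this means that
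$T_{s'}(A)\to T_s(A)$ is null, which proves \eqref{eq:free}.

By Lemma~\ref{lem:EM}, it follows that $\om^{j+2}\bC(K(A,j+1))\simeq*$
for free $A$. For arbitrary $A$, choose a free resolution
$0\to A_1\to A_0\to A\to0$ and apply Lemma~\ref{lem:EM} to the fiber
sequence $K(A,j)\to K(A_1,j+1)\to K(A_0,j+1)$.
\end{proof}

\begin{lem}\label{lem:G}
There is a functor $\bG$ from bounded spectra to $\cC$, with a natural
map $\gamma:\bC(\om^\infty E)\to\bG(E)$, such that
\begin{enumerate}[\rm(a)]
\item $\bG$ preserves finite limits,
\item $\gamma$ is an equivalence if $\pi_iE=0$ for $i\le0$, and
\item $\bG(\tau_{\ge-1}E)\to\bG(E)$ is an equivalence for every $E$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:EM}, the natural map
\[
\om^k\bC(\om^\infty\s^kE)\longrightarrow
\om^{k+1}\bC(\om^\infty\s^{k+1}E)
\]
is an equivalence as soon as $\om^\infty\s^{k+1}E$ is simply-connected.
Let $\bG(E)$ be the eventual value of this sequence, and let $\gamma$ be
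the map from the term $k=0$. Then (b) is immediate, and (a) follows from
Lemma~\ref{lem:EM} by taking $k$ large. Lemma~\ref{lem:loops} says that
$\bG(\s^{-2}HA)\simeq*$ for every $A$. By (a) and induction on the
Postnikov tower, $\bG(\tau_{\le-2}E)\simeq*$, and (c) follows.
\end{proof}

\section{(1) implies (2)}

By Lemma~\ref{lem:completion}(a),
$[\s^tM\wedge X,K]\cong[\s^tM,\map_*(X,K\pc)]=0$ for all $t\geq0$.

\section{(2) implies (3)}

In this section $K$ is a simply-connected finite-dimensional complex
with $\wt H_*(K)\ne0$. We shall apply Lemma~\ref{lem:h}(c) to spaces
$Z=\map_*(B,K)$ with $B$ finite.

Let $m,n\geq 1$, and let $B$ be the $(m+2)$-fold suspension of a finite
complex, so that $\map_*(B,K\langle m\rangle)\simeq\map_*(B,K)$. Suppose
we are given a bounded spectrum $E$ and maps
\[
e:K\langle m\rangle\to\om^\infty E,\qquad
u:\tau_{\ge-1}F(B,E)\to\s^nH .
\]
The composite
\[
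\map_*(B,K)\simeq\map_*(B,K\langle m\rangle)
\xrightarrow{\ e_*\ }\om^\infty F(B,E)
\xrightarrow{\ \om^\infty u\ }K(\FF_p,n)
\]
is then a class in $\wt H^n(\map_*(B,K))$. We call such classes
\term{linear}. We show first that linear classes come from $\wt h^*$,
and then that in every degree some linear class is nonzero on a sphere.

\subsection{Lifting Linear Classes}

\begin{prop}\label{prop:lift}
Every linear class on $Z=\map_*(B,K)$ lies in the image of
$\kappa:\wt h^n(Z)\to\wt H^n(Z)$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:EM} and \ref{lem:loops}, applied to the Postnikov tower
of $K$, give $\om^{m+2}\bC(P_mK)\simeq*$. Hence $\bC(P_mK)^B\simeq*$. By
Lemma~\ref{lem:EM} again, $\bC(K\langle m\rangle)^B\to\bC(K)^B$ is an
equivalence.

Put $G=F(B,E)$ and $G'=\tau_{\geq-1}G$, so that
$\om^\infty G'\simeq\om^\infty G$. Lemma~\ref{lem:G} gives
$\bG(E)^B\simeq\bG(G)\simeq\bG(G')$. Identify $Z$ with
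$\map_*(B,K\langle m\rangle)$. By naturality of $\gamma$ there is a
commutative diagram
\[
\xymatrix@C=2.6em{
&\bC(Z)\ar[r]\ar[d]\ar[dl]
&\bC(\om^\infty G')\ar[r]\ar[d]^\gamma
&\bC(K(\FF_p,n))\ar[d]^\gamma_\simeq
\\
\bC(K)^B
&\bC(K\langle m\rangle)^B\ar[l]^-\simeq\ar[r]
&\bG(G')\ar[r]_-{\bG(u)}
&\bG(\s^nH),
}
\]
in which the middle map of the bottom row is $(\gamma\circ\bC(e))^B$.
So the linear class, viewed as a map $\bC(Z)\to\s^n\FF_p$ in $\cP$,
factors through $\bC(K)^B$. Apply $(-)^\vee$ and use
\eqref{eq:cotensor}. We find that the class is in the image of the map
induced by $|C^*(K^{B_\bullet})|\to C^*(Z)$, where the bars denote
geometric realization. Now consider the commutative square
\[
\xymatrix{
|\mathcal A(K^{B_\bullet})|\ar[r]\ar[d]_\kappa
&\mathcal A(Z)\ar[d]^\kappa\\
|C^*(K^{B_\bullet})|\ar[r]&C^*(Z).
}
\]
Each $K^{B_s}$ is finite-dimensional, so the left-hand map is an
equivalence by Lemma~\ref{lem:h}(a). Thus the class comes from
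$\pi_{-n}\mathcal A(Z)=\wt h^n(Z)$.
\end{proof}

\subsection{Linear Classes That Detect Spheres}

We use the following known results.

\begin{enumerate}[(i)]
\item (McGibbon--Neisendorfer \cite{MN}.) If the reduced mod $p$
homology of a simply-connected space is nonzero and vanishes in high
degrees, then infinitely many of its homotopy groups contain an element
of order $p$.
\item (McGibbon \cite{McG}; see also Levy \cite{Levy}.) If $Y$ is a
connected infinite loop space with torsion fundamental group, then the
$p$-completion of its $B\ZZ/p$-nullification is contractible.
\item (Hopkins--Smith \cite{HS}.) A thick subcategory of finite
$p$-local spectra that contains one spectrum of type $q$ contains all
those of type at least $q$. Finite spectra of every type exist. One of
type $q\geq1$ has a self-map of positive degree whose cofiber has type
$q+1$.
\item (Hopkins--Smith \cite[\S2]{HS}.) Let $\epsilon$ be a map of finite
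$p$-local spectra and let $V$ be a finite $p$-local spectrum. If
$\epsilon\wedge V$ is zero in the Morava $K$-theory $K(q)$ for all
$0\le q\le\infty$, where $K(\infty)=H$, then
$\epsilon^{\wedge k}\wedge V$ is null for some $k$.
\end{enumerate}

\begin{prop}\label{prop:serre}
Let $U$ be a finite complex with $\wt H_*(U;\ZZ[\frac1p])=0$ and
$\wt H_*(U)\ne0$. Then $[\s^jU,K]\ne0$ for infinitely many $j$.
\end{prop}

\begin{proof}
Maps, retractions and cofiber sequences of finite spectra are realized
by finite complexes after enough suspensions. So the condition
``$[\s^jU,K]=0$ for all large $j$'' defines a thick subcategory
$\mathcal T$ of the finite $p$-torsion spectra. Suppose $\mathcal T\ne0$,
and let $q\ge1$ be the least type that occurs in it. If $q=1$, then
$M\in\mathcal T$ by (iii), contradicting (i).

So $q\geq2$. Choose a finite $p$-torsion complex $U'$ of type $q-1$ and
a map $\s^dU'\to U'$, with $d>0$, whose cofiber has type $q$. The
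cofiber lies in $\mathcal T$. Hence for large $j$ the space
$Y=\map_*(\s^jU',K)$ satisfies $Y\simeq\om^dY$, and so is an infinite
loop space. Its homotopy groups are killed by a fixed power of $p$, so
its base component $Y_0$ is $p$-complete. Miller's theorem gives
$\map_*(B\ZZ/p,Y_0)\sim*$. By (ii), $Y_0$ is contractible. Thus
$U'\in\mathcal T$, contradicting the choice of $q$.
\end{proof}

\begin{prop}\label{prop:spherical}
For every $n\ge1$ there are a finite complex $B$, a linear class
$w\in\wt H^n(\map_*(B,K))$, and a map $\alpha:S^n\to\map_*(B,K)$ such
that $\alpha^*w\ne0$.
\end{prop}

\begin{proof}
Give $H$ a connective CW structure of finite type, let $H'$ be its
$(n+2)$-skeleton, and form the fiber sequence of finite spectra
\[
I\xrightarrow{\ \epsilon\ }\Sph\xrightarrow{\ \eta\ }H',
\]
where $\eta$ is the unit. The map $\eta$ is injective on mod $p$
homology. It is therefore injective on $K(q)_*$ once $q$ is so large
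that the Atiyah--Hirzebruch spectral sequence of $H'$ collapses for
degree reasons. Thus $K(q)_*\epsilon=0$ for all large $q$ and for
$q=\infty$. Choose a nonzero finite $p$-torsion spectrum $V$ of
sufficiently high type. By (iv) there is a $k$ such that
\begin{equation}\label{eq:null}
\epsilon^{\wedge k}\wedge V:I^{\wedge k}\wedge V\longrightarrow V
\quad\text{is null.}
\end{equation}

Choose an integer $c$ and finite complexes $U_0,\dots,U_k$ with
\[
\s^\infty U_i\simeq\s^cF(I^{\wedge i}\wedge V,\Sph),
\]
and let $d$ bound their dimensions. By Proposition~\ref{prop:serre}
there is an $m\ge n+d+2$ with $[\s^{n+m+2}U_0,K]\ne0$. Let
$E=\tau_{\le2m}\s^\infty(K\langle m\rangle)$. By the Freudenthal
theorem, the natural map $e:K\langle m\rangle\to\om^\infty E$ is
$(2m+1)$-connected. Put
\[
G_i=F(\s^{m+2}U_i,E)\simeq\s^{-m-2-c}I^{\wedge i}\wedge V\wedge E .
\]
Since $\s^{n+m+2}U_i$ has dimension at most $2m$, the map $e$ induces
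isomorphisms
\begin{equation}\label{eq:range}
\pi_n\map_*(\s^{m+2}U_i,K)\cong\pi_nG_i\qquad(0\le i\le k).
\end{equation}

The map $\epsilon$ gives fiber sequences $G_{i+1}\to G_i\to H'\wedge G_i$.
The composite $G_k\to G_0$ is null by \eqref{eq:null}, whereas
$\pi_nG_0\ne0$ by \eqref{eq:range}. So for some $i<k$ the map
$\pi_nG_{i+1}\to\pi_nG_i$ is not onto. That is, some $y\in\pi_nG_i$ has
nonzero image in $\pi_n(H'\wedge G_i)$.

Regard $y$ as an element of $\pi_nG'$, where $G'=\tau_{\ge-1}G_i$. Its
image in $\pi_n(H'\wedge G')$ is still nonzero. The spectrum
$(H/H')\wedge G'$ has no homotopy below degree $n+2$, so
$\pi_n(H'\wedge G')\cong H_n(G')$. Thus $y$ has nonzero mod $p$ Hurewicz
image, and there is a map $u:G'\to\s^nH$ with $u_*y\ne0$. Take
$B=\s^{m+2}U_i$, let $w$ be the linear class defined by $e$ and $u$, and
let $\alpha$ correspond to $y$ under \eqref{eq:range}.
\end{proof}

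\subsection{Proof of the Implication}

Assume (2), and choose $t$ so that $Y=\s^tM\wedge X$ satisfies
$\map_*(Y,K)\sim*$. Given $n\geq1$, take $B$, $w$ and $\alpha$ from
Proposition~\ref{prop:spherical}, and put $Z=\map_*(B,K)$. Then
\[
\map_*(Y,Z)\simeq\map_*(B,\map_*(Y,K))\sim* .
\]
By Proposition~\ref{prop:lift}, $w=\kappa(w')$ for some
$w'\in\wt h^n(Z)$. Since $\kappa(\alpha^*w')=\alpha^*w\ne0$, the map
$\alpha^*:\wt h^n(Z)\to\wt h^n(S^n)$ is onto. So $\wt h^*(Y)=0$ by
Lemma~\ref{lem:h}(c), and $\wt h^*(X)=0$ by Lemma~\ref{lem:h}(b).

\section{(3) implies (4)}

We use Mandell's theorem \cite{Mandell} in the following form (see also
\cite{BS}). Let $K$ be a simply-connected finite complex and let $Y$ be
any space. Two maps $Y\to K\pc$ are homotopic if they induce homotopic
maps $C^*(K;\overline\FF_p)\to C^*(Y;\overline\FF_p)$ of
$E_\infty$-algebras over $\overline\FF_p$.

Let $Y=\s^tM\wedge X$ with $t\geq0$. Let $g:Y\to K$ be any pointed map,
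and let $g_0$ be the constant map. By (3) and Lemma~\ref{lem:h}(b) we
have $\wt h^*(Y)=0$, so restriction to the base point
$\mathcal A(Y)\to H$ is an equivalence. Since $g$ and $g_0$ agree at the
base point, they induce homotopic maps of $E_\infty$-algebras
$\mathcal A(K)\to\mathcal A(Y)$. Now $\kappa$ is natural, and it is an
equivalence for $K$. So $g$ and $g_0$ induce homotopic maps of
$E_\infty$-algebras $C^*(K)\to C^*(Y)$. The same holds over
$\overline\FF_p$, because
$C^*(K;\overline\FF_p)\simeq\overline\FF_p\otimes C^*(K)$.

By Mandell's theorem the composite $Y\to K\to K\pc$ is freely null. It
is null as a pointed map, since $K\pc$ is simply-connected. So
$g\simeq*$ by Lemma~\ref{lem:completion}(a).

\section{(4) implies (5)}

The first task is to reach arbitrary wedges of spheres. In
\cite{Strom11} this is done with phantom maps, using the finite type of
$X$. We use instead that $[\s^tM\wedge A,S^n]$ is finite for every
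finite complex $A$.

\begin{prop}\label{prop:wedges}
Let $Y=M\wedge X$, and suppose that $\map_*(Y,S^n)\sim*$ for all
$n\geq2$. Then $\map_*(\s^2Y,W)\sim*$ for every simply-connected wedge
of spheres $W$.
\end{prop}

\begin{proof}
We need three facts about inverse systems over a directed set. For a
system of finite abelian groups, $\lim^s$ vanishes for $s>0$
\cite{Jensen}. For a pro-zero system of abelian groups, $\lim^s$
vanishes for all $s\geq0$ \cite{Mardesic}. Finally, if $\{T_a\}$ is a
system of pointed spaces with $\lim^s\pi_tT_a=0$ for $s>0$ and $t\ge2$,
then $\pi_t\holim T_a\cong\lim\pi_tT_a$ for $t\ge2$. The last follows
from the spectral sequence of \cite[XI.7]{BK}, applied to the system
$\{T_a\langle1\rangle\}$.

Let $X_a$ run through the finite pointed subcomplexes of $X$, and put
$Y_a=M\wedge X_a$. Then $\map_*(Y,-)\simeq\holim_a\map_*(Y_a,-)$. Let
$n,t\geq2$. The groups $[\s^tY_a,S^n]$ are finite, so their inverse
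limit is $[\s^tY,S^n]=0$. An inverse system of finite groups with
trivial limit is pro-zero. So for each $a$ there is a $b\ge a$ such that
$[\s^tY_b,S^n]\to[\s^tY_a,S^n]$ is zero. For fixed $a$ and $t$ the
target vanishes for all large $n$, so one $b$ works for all $n$.

By the Hilton--Milnor theorem, $\om W\simeq\om P$ for a weak product $P$
of spheres $S^{n_i}$ with $n_i\geq2$. Since $Y_a$ is compact,
$[\s^tY_a,P]=\bigoplus_i[\s^tY_a,S^{n_i}]$. We have just seen that this
system is pro-zero for each $t\ge2$. Hence
$[\s^tY,W]\cong[\s^tY,P]=0$ for $t\geq2$.
\end{proof}

Now assume (4), and let $f$ be any pointed map with cofiber $X$. Let $L$
be connected with $\cl_\W(L)<\infty$. Proposition~\ref{prop:wedges} and
Theorem~\ref{thm:strom} give $\map_*(\s^2M\wedge X,\s^6L)\sim*$. By
Lemma~\ref{lem:completion}(c),
\[
\pi_i\map_*(X,(\s^6L)\pc)=0\qquad\text{for }i\ge5.
\]
Therefore $\map_*(f,(\s^6L)\pc)$ is an isomorphism on $\pi_i$ for
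$i\geq6$. In other words, $\om^6\bigl((\s^6L)\pc\bigr)$ is $f$-local. By
Lemma~\ref{lem:desusp}, $L\pc$ is $f$-local for all such $L$.

Taking $f$ to be $*\to X$ gives (5) and completes the proof of
Theorem~\ref{thm:main}. Corollary~\ref{cor:maps} follows too, because
its hypothesis implies that the cofiber of $f$ satisfies (1), and hence
(4).

\section{Uncompleted Targets and Sphere Codes}

For a simply-connected space $L$, let $\Phi(L)$ be the fiber of
$L\to\prod_pL\pc$. By the arithmetic square, it is a connected simple
space whose homotopy groups are rational vector spaces. If $X$ satisfies
the conditions of Theorem~\ref{thm:main} at every prime and
$\cl_\W(L)<\infty$, then
\begin{equation}\label{eq:fiber}
\map_*(X,L)\sim\map_*(X,\Phi(L)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(a)]
If $\wt H_*(X;\FF_p)=0$, then condition (1) holds at $p$ by
Lemma~\ref{lem:completion}(b). Otherwise
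$[\s^tM\wedge X,\wt K]\cong[\s^tM\wedge X,K]=0$ for all $t$, so
condition (2) holds at $p$. Hence \eqref{eq:fiber} applies. Since $X$ is
rationally acyclic, the Postnikov tower of $\Phi(L)$ shows that
$\map_*(X,\Phi(L))\sim*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
If $\sigma(X)$ contains no $n\ge2$, it is $\emptyset$ or
$\sigma_1=\{1\}$. Otherwise $X$ is connected and satisfies condition (2)
at every prime. We show that any $X$ with these two properties has
$\sigma(X)=\sigma_r$, where $r\le\infty$ is the first degree in which
$\wt H_*(X;\QQ)$ is nonzero.

First, $H^1(X;\ZZ)$ embeds in $H^1(X;\ZZ_p)=[X,(S^1)\pc]=0$, so
$1\in\sigma(X)$. For $n\ge2$ we use \eqref{eq:fiber}. Let $A$ be the
nonzero rational vector space $(\prod_p\ZZ_p)/\ZZ$. If $n$ is odd, then
$\Phi(S^n)=K(A,n-1)$, so $n\in\sigma(X)$ exactly when $n\le r$. If $n$
is even, there is a fiber sequence
\[
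\map_*(X,K(A,2n-2))\to\map_*(X,\Phi(S^n))\to\map_*(X,K(A,n-1)).
\]
For $r\geq2n-1$ both ends are weakly contractible. For $r\le2n-2$, the
fiber has $\pi_{2n-2-r}=\wt H^r(X;A)\ne0$, while the base has
$\pi_{2n-1-r}=\wt H^{r-n}(X;A)=0$. So the middle space is not weakly
contractible. This proves that $\sigma(X)=\sigma_r$.

It follows that the rational sphere $S^r_\QQ$ has code $\sigma_r$. The
codes $\sigma_\infty$ and $\emptyset$ belong to a point and to $S^1$.
\end{proof}

\section{Non-Simply-Connected Targets}\label{sec:pi1}

As observed in \cite{Strom11}, if $\cl_\W(L)<\infty$, then every
connected cover $L'$ of $L$ has finite cone length. Indeed, lifting a
cone decomposition builds $L'$ from a discrete set by attaching cells in
finitely many stages. Up to homotopy, all the $1$-cells may be attached
first. This produces a connected graph, and all later attaching maps can
then be made pointed.

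\begin{proof}[Proof of Theorem~\ref{thm:integral}(b)]
A map $\s^tX\to L$ that is trivial on $\pi_1$ lifts to the universal
cover, and so is null by part (a). It remains to show that for any map
$X\to L$ the image $G$ of $\pi_1(X)$ is trivial. Lift the map to
$\phi:X\to L'$, where $L'$ is the cover with fundamental group $G$. Part
(a) applies to $\s L'$, so $\s\phi\simeq*$. Hence the composite
$X\to L'\to BG$ is zero on reduced cohomology with any constant
coefficients.

This composite is onto on $\pi_1$, so its vanishing on $H^1$ shows that
$G$ is perfect. Let $\wt G\to G$ be the universal central extension; the
group $\wt G$ is superperfect. The class of the extension pulls back to
zero in $H^2(X;H_2(G;\ZZ))$, so $\pi_1(X)\to G$ lifts to $\wt G$. The
image of the lift generates $\wt G$ together with the center. It
therefore contains $[\wt G,\wt G]=\wt G$. Thus $\wt G$ is a superperfect
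quotient of $\pi_1(X)$, and $G$ is trivial.
\end{proof}

For the examples we use Zabrodsky's lemma \cite{Miller,Zab}: if a map
$Y\to Y'$ of connected spaces has fiber $F$ and $\map_*(F,L)\sim*$, then
$\map_*(Y',L)\to\map_*(Y,L)$ is a weak equivalence. By the same papers,
the hypothesis holds for simply-connected finite-dimensional $L$ when
$F$ is connected and $\bigoplus_i\pi_i(F)$ is finite.

To see that part (b) is sharp for finite groups, let $\pi$ be a finite
group with a nontrivial superperfect quotient $Q=\pi/N$. Since
$H_2(Q;\ZZ)=0$, the second integral homology of a finite presentation
complex of $Q$ has a basis of spherical classes. Attaching $3$-cells
along this basis gives an acyclic finite complex $A$ with $\pi_1(A)=Q$.
The pullback $X=A\times_{BQ}B\pi$ has fundamental group $\pi$, and
$X\to A$ has fiber $BN$. So $X$ is rationally acyclic, and
$\map_*(X,S^3)\sim\map_*(A,S^3)\sim*$. But $X\to A$ is essential.

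\section{The Failure of Cohomological Criteria}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We construct simply-connected finite complexes
$M=Y_0\subseteq Y_1\subseteq\cdots$ with $p$-torsion reduced homology.
Suppose that $Y_i$ has been constructed and has dimension $d_i$. Let
$T=Y_i\langle pd_i\rangle$. Zabrodsky's lemma gives
$[\s^tY_i,S^3]\cong[\s^tT,S^3]$ for all $t$.

A homology decomposition expresses $T$ as an increasing union of finite
complexes $A$ that have $p$-torsion reduced homology and no cells in
dimensions $1,\dots,pd_i$. The groups $[\s^tA,S^3]$ are finite, so their
inverse limit is $[\s^tT,S^3]$. Since $[\s^tY_i,S^3]$ is finite, we can
choose $A$ so that $[\s^tY_i,S^3]\to[\s^tA,S^3]$ is injective for all
$t\le i$. Let $Y_{i+1}$ be the mapping cone of $A\to Y_i$. Then the
restriction
\[
[\s^tY_{i+1},S^3]\longrightarrow[\s^tY_i,S^3]
\]
is zero for $t\le i$, and the new cells have dimension at least
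$pd_i+2$. The union $Y$ has finite type, and the Milnor sequence gives
$\map_*(Y,S^3)\sim*$.

By instability, a Bockstein, reduced power or Steenrod square carries a
class of degree at most $d_i$ either to zero or to a class of degree at
most $pd_i$. The gaps between the dimensions of the cells therefore give
an isomorphism of modules over the Steenrod algebra
\[
\wt H^*(Y)\cong\bigoplus_{i\ge0}\wt H^*(Y_i/Y_{i-1}),\qquad Y_{-1}=* .
\]
Put $X=\s Y$ and $X'=\bigvee_i\s(Y_i/Y_{i-1})$. Products vanish in the
reduced cohomology of a suspension, so $H^*(X)\cong H^*(X')$ as unstable
algebras. The space $X$ satisfies condition (2) of
Theorem~\ref{thm:main}. The space $X'$ has $\s M$ as a retract, so it
fails condition (5).
\end{proof}

\end{document}
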